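\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\fS{\mathfrak{S}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\tH{\widetilde H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conn}{conn}

\begin{document}

\title[Connectivity of tropical moduli spaces]{The connectivity of tropical moduli spaces with marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

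\begin{abstract}
We determine the connectivity of the tropical moduli space $\Delta_{g,n}$ for all $g\geq 2$ and $n\geq 2$, and for $n=1$ when $g\geq5$ is not a power of $2$. For $n\leq g+1$ it is an explicit minimum over prime powers, which arises from elementary abelian groups of graph automorphisms. For example, if $n\geq 2$ and $g\geq 2n-1$, then $\Delta_{g,n}$ is $2n$-connected, and $\pi_{2n+1}(\Delta_{g,n})$ is nonzero exactly when $(g+n-1)/n$ is a prime number.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the moduli space $\Delta_{g,n}$ of stable tropical curves of genus $g$ and volume $1$ with $n$ marked points. Such a curve is a connected metric graph of total length $1$, with $n$ labeled legs and non-negative integer vertex weights. The weights and the first Betti number add up to $g$, and vertices of weight zero have valence at least $3$, counting legs. The reduced rational homology of $\Delta_{g,n}$ is the top weight cohomology of the algebraic moduli space, and it vanishes in degrees less than $2g+n-3$ when $g\geq1$ \cite[Theorem~1.6]{CGP}. We compute $\conn(\Delta_{g,n})$, the largest $c$ for which $\Delta_{g,n}$ is $c$-connected.

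Allcock, Corey, and Payne proved that $\Delta_{g,n}$ is simply connected for $g\geq1$, and found torsion below the rational bound in the homology of $\Delta_4$ \cite{ACP}. Higher connectivity has been established when $n$ is large or $g$ is small. The space $\Delta_{g,n}$ is $(n-5g+4)$-connected for $g\geq 2$ \cite[Theorem~1.3]{CGP0}, the space $\Delta_{2,n}$ is $n$-connected \cite{Chan}, and the homotopy type is known for $g\leq 1$; see \cite{CGP}.

Fix $g$ and $n$. For a prime power $q=p^r>1$, put $u=\lceil (g+n-1)/q\rceil$, and expand in base $p$:
\[
uq-(g+n-1)=\sum_{i=0}^{r-1}a_ip^i,\qquad 0\leq a_i<p.
\]
Let $m=\sum a_i$ and $h=u-m-n+1$. We call $q$ \emph{admissible} if $h\geq 0$, and then set
\[
c_q=2u+(n+1)(r-1)+\sum_{i=0}^{r-1}(r-1-i)a_i+\epsilon,
\]
where
\begin{equation}\label{eq:epsilon}
\epsilon=\begin{cases}0&\text{if }h>0,\\ 2p-4-\min\{r,p-1\}&\text{if }h=0.\end{cases}
\end{equation}
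For a prime with $h>0$, this is just $c_p=2\lceil (g+n-1)/p\rceil$.

\begin{theorem}\label{thm:main}
For all $g\geq2$ and $n\geq 2$,
\[
\conn(\Delta_{g,n})=\begin{cases}\min\{c_q: q\text{ admissible}\}&\text{if }n\leq g+1,\\ 2g+n-4&\text{if }n\geq g+2.\end{cases}
\]
If this number is less than $2g+n-4$, then the first nonzero homotopy group is finite, and a prime divides its order if and only if some power of that prime attains the minimum.
\end{theorem}

\noindent The first few values are as follows.
\[
\begin{array}{c|cccccccccccc}
g&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
n=2&3&4&5&4&7&6&5&4&8&8&10&4\\
n=3&3&5&5&8&7&6&9&8&8&10&10&6\\
n=4&4&5&7&8&7&10&9&8&11&10&10&12
\end{array}
\]
In particular, we obtain the best bound that holds for all large $g$.

\begin{corollary}\label{cor:prime}
If $n\geq2$ and $g\geq 2n-1$, then $\Delta_{g,n}$ is $2n$-connected, and $\pi_{2n+1}(\Delta_{g,n})\neq0$ if and only if $(g+n-1)/n$ is a prime number.
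\end{corollary}

With one marked point there is extra symmetry, and we make two changes to the definitions. First, when $n=1$, a prime $q$ with $h=0$ is not admissible. Second, suppose $n=1$, $p$ is odd, and either $m=0$, or $r=1$ and $m$ is even. Then we add $\delta$ to $c_q$, where $\delta=2$ if $h=r=1$ and $\delta=1$ otherwise. In all other cases $\delta=0$.

\begin{theorem}\label{thm:one}
For $g\geq 4$ we have $\conn(\Delta_{g,1})\geq\min\{c_q: q\text{ admissible}\}$, with equality if $g$ is not a power of $2$.
\end{theorem}

Where \cite{ACP} filters by skeleta, we filter by stabilizers, as described in Section~\ref{sec:stabilizers}. Each graded piece involves the fixed locus of a $p$-group. Sections~\ref{sec:graphs} and~\ref{sec:cocycles} prove vanishing and nonvanishing results for graph homology with local coefficients. Section~\ref{sec:fixed} shows that only elementary abelian groups contribute, and expresses their contributions in terms of this homology. In the formula above, $q$ is the order of the group and $h$ is the genus of the quotient graph. The theorems are proved in Section~\ref{sec:applications}.

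\begin{remark}
The analysis of fixed loci follows the pattern found for partition complexes by Arone, Dwyer, and Lesh \cite{ADL}; see also \cite{AB}. Proposition~\ref{prop:vanishing} extends the rational degree bound to local coefficients, by adapting arguments of Lambrechts--Voli\'c, \v Severa--Willwacher, and Willwacher \cite{LV,SW,Wil}. Br\"uck studies the corresponding question for the boundary of Outer space in \cite{Bruck}. The cocycles in Section~\ref{sec:cocycles} are modeled on brackets in Goncharov's dihedral Lie algebras \cite{Gon}.
\end{remark}

\begin{remark}
We do not determine the connectivity for $n=0$, or for $n=1$ when $g$ is $3$ or a power of $2$. Without a marked point, a group of automorphisms need not fix a vertex, and the reduction to elementary abelian groups fails. For $n=1$ and $g$ a power of $2$, our argument does not exclude cancellation between different $2$-groups.
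\end{remark}

\section{Computing homology using the filtration by stabilizers}\label{sec:stabilizers}

In this section homology has coefficients in $\F_p$. Let $A$ be a discrete group, and let $X$ be a pointed $A$-CW complex with finitely many orbits of cells and finite stabilizers away from the base point. Let $P\leq A$ be finite, with normalizer $N$, and put $W=N/P$. Let $\widetilde E$ be a pointed $N$-CW complex whose $K$-fixed set is $S^0$ if $K\supseteq P$ and is contractible otherwise. Define
\[
\Phi(P)=\widetilde E/P,\qquad E(P)=\big(X^P\wedge\Phi(P)\wedge EW_+\big)/W .
\]
Thus $E(1)$ is the pointed homotopy quotient of $X$. The following is a form of the standard isotropy separation argument.

\begin{proposition}\label{prop:isotropy}
Suppose $\tH_i(E(P))=0$ for all $i<d$ and all finite $p$-subgroups $P$, including the trivial one. Then $\tH_i(X/A)=0$ for $i<d$. Suppose also that, for some such $P$, we have $\tH_d(E(P))\neq0$ and $E(P')$ is acyclic for every finite $p$-group $P'\supsetneq P$. Then $\tH_d(X/A)\neq0$.
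\end{proposition}

\begin{proof}
Filter $X$, up to equivariant homotopy, by the spaces $X\wedge E\cF_+$, where $E\cF$ is the classifying space for a family $\cF$ of finite subgroups that grows by one conjugacy class at a time. Let $Y$ be the cofiber at the step where $P$ is added. Then $Y^K$ is contractible unless $K$ is conjugate to $P$, and $Y^P=X^P\wedge EW_+$. The cells of $Y^P\wedge\widetilde E$ outside $Y^P$ have stabilizers properly contained in $P$, so the inclusion of $Y^P$ extends to an $N$-map $Y^P\wedge\widetilde E\to Y$. The induced map $A_+\wedge_N(Y^P\wedge\widetilde E)\to Y$ is an equivalence on all fixed sets. Hence $Y/A\simeq E(P)$.

If $P$ is not a $p$-group, then $\widetilde E$ is equivariantly contractible for a Sylow $p$-subgroup of $P$. By the transfer for orbit spaces \cite[III.2]{Bredon}, $\Phi(P)$ is acyclic, and so is $E(P)$. This proves the first claim. For the second, add the groups that contain a conjugate of $P$ last.
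\end{proof}

Let $V=\F_p^r$, with $r\geq1$. Let $R$ be a functor from finite-dimensional $\F_p$-vector spaces to themselves, with $R(0)=0$. Write $h_*(V,R)$ for the homology of the poset of proper subspaces $B\subsetneq V$, including $0$, with coefficients in $R(V/B)$. Its chains are $\bigoplus_{B_0<\dots<B_i}R(V/B_0)$.

\begin{lemma}\label{lem:concentrated}
We have $h_i(V,R)=0$ for $i\neq r-1$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Fix a line $\ell$. On the subposet obtained by removing the complements of $\ell$, the retraction $B\mapsto B+\ell$ shows that the homology is $h_*(V/\ell,R)$. Each remaining chain ends in a complement $U$, and has coefficients $R(\ell)\oplus R'(U/B_0)$, where $R'(-)=\ker(R(\ell\oplus-)\to R(\ell))$. The constant summand contributes no relative homology, because the poset of proper subspaces of $U$ has a least element. Since $R'(0)=0$, we get an exact sequence
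\[
\cdots\to h_i(V/\ell,R)\to h_i(V,R)\to\bigoplus_U h_{i-1}(U,R')\to h_{i-1}(V/\ell,R)\to\cdots.
\]
On each summand the last map is induced by the natural map $R'\to R$, which is split surjective. The lemma follows.
\end{proof}

Put $D(R)=h_{r-1}(V,R)$. For the identity functor this is Lusztig's discrete series module \cite{Lusztig}. The space $\Phi(V)$ is the unreduced suspension of the homotopy colimit, over the same poset, of the classifying spaces of the groups $V/B$. Writing $R_j$ for the group homology functor $H_j(-;\F_p)$, the lemma therefore gives
\begin{equation}\label{eq:Phi}
\tH_{r+j}(\Phi(V))\cong D(R_j)\ \text{ for }j\geq1,\qquad \tH_i(\Phi(V))=0\ \text{ for }i\leq r,
\end{equation}
compatibly with $\GL(V)$. Recall that $R_1$ is the identity, and that $R_j=\bigoplus_{a+2b=j}\Lambda^a\otimes\Gamma^b$ for odd $p$, where $\Gamma^b$ denotes divided powers.

Let $\St=\St(V)$ be the Steinberg module over $\F_p$, the only reduced homology of the poset of proper nonzero subspaces. It is a projective $\GL(V)$-module on which the group $Z$ of scalars acts trivially. For $w\in\fS_r$, choose $V=\bigoplus_\gamma V_\gamma$ with one summand $V_\gamma\cong\F_{p^{|\gamma|}}$ for each cycle $\gamma$ of $w$, and let $T_w=\prod_\gamma\F_{p^{|\gamma|}}^\times$. When $w$ is an $r$-cycle we call this torus $T_\circ$. It acts simply transitively on $V\smallsetminus 0$.

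\begin{lemma}\label{lem:torus}
Let $M$ be a finite-dimensional $\GL(V)$-module. Let $T$ be $T_\circ$ or, if $R$ vanishes in dimensions less than $r$, any $T_w$. If $(R(V)\otimes M)^T\neq0$, then $(\St\otimes D(R)\otimes M)_{\GL(V)}\neq0$.
\end{lemma}

\begin{proof}
We compute with Brauer characters, writing $\St_i=\St(\F_p^i)$. By \cite[\S7]{DL},
\[
\St_r=\frac1{r!}\sum_w\sgn(w)\Ind_{T_w}^{\GL_r}1,\qquad \St_r^2=\frac1{r!}\sum_w\Ind_{T_w}^{\GL_r}1.
\]
Grouping chains by their least element gives $D(R)=\sum_B(-1)^{\dim B}\St(V/B)R(V/B)$. The restriction of $\St$ to a parabolic subgroup is induced from the Steinberg character of its Levi factor \cite[\S6.3]{Carter}. Therefore
\begin{align*}
\St\cdot D(R)&=\sum_i(-1)^i\Ind_{\GL_i\times\GL_{r-i}}^{\GL_r}\big(\St_i\boxtimes\St_{r-i}^2R(\F_p^{r-i})\big)\\
&=\frac1{r!}\sum_w\Ind_{T_w}^{\GL_r}\sum_J(-1)^{|J|}R\Big(\bigoplus_{\gamma\notin J}V_\gamma\Big),
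\end{align*}
where $J$ runs over sets of cycles of $w$. The inner sum is the character of an actual $T_w$-module $R^w$, namely the cross effect of $R$ on the spaces $V_\gamma$. Since $\St$ is projective, the coinvariants in the lemma have dimension $\frac1{r!}\sum_w\dim(R^w\otimes M)^{T_w}$. Under either hypothesis on $T$, the corresponding $R^w$ is $R(V)$.
\end{proof}

For $1\leq s\leq r$, let $N_s=\bigoplus_U\St(U)$, the sum over all $s$-dimensional subspaces $U\subseteq V$.

\begin{lemma}\label{lem:characters}
Suppose $r\geq3$ and $T=T_\circ$, or $r=2$ and $T$ is the split torus. Then every character of $T/Z$ occurs in $N_s\otimes\overline\F_p$.
\end{lemma}

\begin{proof}
For $r=2$, the projective line consists of two fixed points and a free orbit of $T/Z$, and the claim follows. Let $r\geq3$ and $V=\F_p(\theta)$. If $s<r$, the span of $1,\theta,\dots,\theta^{s-1}$ has stabilizer $Z$ in $T$, which suffices. For $s=r$, recall that $|\St(t)|$ is the $p$-part of the order of the centralizer of $t\in T$ \cite[\S6.5]{Carter}. For $t\notin Z$ this is $p^{r(r/e-1)/2}$ for some divisor $e\geq2$ of $r$, which is at most $p^{-r}\St(1)$. As $|T/Z|<p^r$, every multiplicity is positive.
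\end{proof}

\section{The lowest homology of complexes of framed graphs}\label{sec:graphs}

An \emph{$(h,k)$-graph} is a connected graph with first Betti number $h$ and legs $1,\dots,k$, in which all vertices have valence at least $3$. For $k\geq1$, let $*$ be the vertex carrying leg $1$. A \emph{framing} is an isomorphism of $\pi_1(G,*)$ with the free group $F_h$. Framed graphs have no nontrivial automorphisms.

Let $X_{h,k}$ be the pointed complex with one open cell, the space of positive edge lengths, for each framed $(h,k)$-graph. Shrinking a forest contracts it, while shrinking a cycle or letting a length tend to infinity leads to the base point. The group $A_h=\Aut(F_h)$ acts by changing the framing, and after subdivision Section~\ref{sec:stabilizers} applies. The quotient $X_{g,n}/A_g$ is the suspension of the quotient of $\Delta_{g,n}$ by the locus of curves with a vertex of positive weight. For $g\geq2$ this locus is contractible \cite[Theorem~1.1]{CGP}, so
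\begin{equation}\label{eq:shift}
\tH_d(X_{g,n}/A_g)\cong\tH_{d-1}(\Delta_{g,n}).
\end{equation}

Let $\F$ be a field, and let $C_{h,k}$ be the reduced cellular chain complex of $X_{h,k}$ over $\F$. It is graded by the number of edges, and the differential contracts non-loop edges. We write $C_{h,k}(M)$ for this complex with coefficients in a \emph{local system} $M$, a functor on framed graphs that takes contractions to isomorphisms.

To prove that a bounded complex of graphs is acyclic, we may first order any finite set that is attached to each graph and preserved by the differential. Indeed, the original complex is the quotient of the new one by a free action of a symmetric group.

A \emph{branch} of a graph with base vertex $*$ is a component of $G\smallsetminus *$; a leg at $*$ counts as a branch. Contraction never decreases the number of branches.

\begin{lemma}\label{lem:branches}
Consider the complex of framed connected graphs of genus $b\geq1$ with $l\geq0$ labeled legs and a base vertex of arbitrary valence, all other vertices having valence at least $3$. For any local system, the subcomplex of graphs with at least two branches and its quotient are both acyclic.
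\end{lemma}

\begin{proof}
The graphs in which $*$ has valence at least $2$ span a subcomplex, and contracting the edge at $*$ maps the other graphs bijectively onto these. So the whole complex is acyclic, and it is enough to treat the graphs with at least two branches. Filter by the number of branches, order the branches, and select the first whose closure contains a cycle. Then filter by the number of edges outside this branch. The result is a sum of complexes of graphs with one branch, with local coefficients and smaller $b+l$. These are acyclic by induction.
\end{proof}

For $h\geq2$, the lemma shows that $C_{h,1}$ is quasi-isomorphic to its quotient $I$ spanned by graphs with one branch. Given a tree $Y$ with leaves $0,\dots,h$ and no bivalent vertices, let $G_Y$ be obtained by gluing all the leaves to form $*$. Each $G_Y$ contracts to the graph with two vertices and $h+1$ parallel edges, so a framing of that graph frames them all. They then span a subcomplex of $I$, isomorphic to $C_{0,h+1}$ shifted by $h+1$. We call its cycles of top degree $2h-1$ \emph{tree cycles}.

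Put $\nu(h,k)=2h-2+k$ for $h\geq1$, and $\nu(0,k)=k-3$.

\begin{proposition}\label{prop:vanishing}
For $k\geq1$ and every local system $M$, the homology of $C_{h,k}(M)$ vanishes in degrees less than $\nu(h,k)$. For $h\geq2$, tree cycles span $H_{2h-1}(I)$.
\end{proposition}

\begin{proof}
An $(h,k+1)$-graph is an $(h,k)$-graph $G$ together with a vertex, edge, or leg at which to attach the last leg. Filter by the number of edges of $G$. The graded pieces are the locally finite chain complexes of the graphs $G$, with legs regarded as rays. These have homology only in degree $1$, and $M'(G)=H_1^{\mathrm{lf}}(G;M)$ is again a local system. Hence
\begin{equation}\label{eq:addleg}
H_{d+1}(C_{h,k+1}(M))\cong H_d(C_{h,k}(M')).
\end{equation}
The cases $(0,3)$ and $(1,1)$ are trivial, so it remains to treat $I(M)$ for $h\geq2$.

For a set $J$ with at least two elements, let $I_J$ be the complex of graphs in $I(M)$ with a surjective coloring by $J$ of the half-edges at $*$, the leg excluded. When an edge at $*$ is contracted, the new half-edges at $*$ inherit its color. Fix a color, and filter by the number $l$ of half-edges of other colors. Order these and detach them from $*$, so that their edges become legs. This gives a graph with one branch and genus $h-l$. By Lemma~\ref{lem:branches}, the graded pieces with $l<h$ are acyclic. The subcomplex with $l=h$ is a sum of copies of $C_{0,h+1}$, spanned by graphs $G_Y$. So $I_J$ has homology only in degree $2h-1$, and it is spanned by colored tree cycles.

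Let $\Sigma(G)$ be the set of nonconstant colorings by $\{0,1\}$. It is nonempty, so the simplicial set with $i$-simplices $\Sigma(G)^{i+1}$ is contractible. This gives a resolution of $I(M)$ whose $i$th term is a sum of complexes $I_J$, with $J\subseteq\{0,1\}^{i+1}$ and $|J|\geq2$. Both claims follow.
\end{proof}

Let $L_{h,k}=H_{\nu(h,k)}(C_{h,k})$ and $H=H_1(F_h;\F)$. By convention, $C_{0,2}$ is $\F$ in degree $-1$. Proposition~\ref{prop:vanishing} implies that a surjection of local systems induces a surjection on homology in degree $\nu(h,k)$.

\begin{lemma}\label{lem:legs}
The following maps exist and are $A_h$-equivariant.
\begin{enumerate}
\item For $k\geq2$, a surjection $L_{h,k}\to L_{h,2}\otimes\F[\fS_{k-2}]$, compatible with permutations of the legs $3,\dots,k$.
\item For $h\geq1$, a surjection $L_{h,m+1}\to L_{h,1}\otimes\Gamma^mH$.
\item For $h\geq1$ and $m!\neq0$ in $\F$, a quasi-isomorphism of degree $m$ from $C_{h,1}\otimes\Gamma^mH$ to $(C_{h,m+1}\otimes\sgn)_{\fS_m}$, where $\fS_m$ permutes the last $m$ legs.
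\end{enumerate}
\end{lemma}

\begin{proof}
For (1), project to the quotient complex spanned by graphs obtained from an $(h,2)$-graph by attaching the other legs at distinct interior points of the second ray. If $h=0$, use the line joining legs $1$ and $2$ in place of this ray; the case $k=3$ is then clear. In \eqref{eq:addleg}, the local system $\F'$ on $(h,k-1)$-graphs is the space of flows. Recording the flow through the legs $2,\dots,k-1$ maps it onto the constant system $\F^{k-2}$, so $L_{h,k}$ surjects onto $L_{h,k-1}\otimes\F^{k-2}$. On graphs of the special form above, these $k-2$ numbers differ by a triangular change of coordinates from the flows through the $k-2$ segments of the ray. Surjectivity follows by induction.

Next, for an $(h,1)$-graph $G$, let $\cH(G)$ be the space of $m$-cycles in the complex of all ways to attach $m$ more legs to $G$. Iterating the proof of \eqref{eq:addleg} shows that this complex has no other homology, that $\cH$ is a local system, and that $C_{h,1}(\cH)\to C_{h,m+1}$ is a quasi-isomorphism of degree $m$. If legs are attached at distinct interior points of the petals of a rose, a flow is given by arbitrary values on the resulting segments of the petals. So, by induction, the value of $\cH\otimes\sgn$ on a rose is the permutation module on the ways of arranging $m$ distinct labeled points along the open petals. This is a free $\fS_m$-module. Its invariants are the image of $\Gamma^mH$ under the natural inclusion $H^{\otimes m}\to\cH\otimes\sgn$ given by products of cycles. Every graph contracts to a rose, so the norm identifies $(\cH\otimes\sgn)_{\fS_m}$ with $\Gamma^mH$. This proves (2) and (3).
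\end{proof}

The next lemma is needed only for Theorem~\ref{thm:one}.

\begin{lemma}\label{lem:parity}
Let $h\geq1$, and let $M$ be an $\F[\GL_h(\Z)]$-module.
\begin{enumerate}
\item The action of $-1\in\GL_h(\Z)$ on $M$ induces the identity on $(L_{h,1}\otimes M)_{A_h}$.
\item If $h\geq2$ and $\F$ has characteristic zero, then $(L_{h,1}\otimes H\otimes M)_{A_h}$ is naturally a summand of $H_{2h}(A_h;C_{h,1}\otimes M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $h=1$, so let $h\geq2$. Ignoring legs, call a graph \emph{separable} if it is a union of two subgraphs that each contain an edge and meet in a single vertex. The separable graphs form a subcomplex $X'\subset X_{h,1}$, which is acyclic, as in \cite{CGV}. To see this, filter by the number of edges that are not bridges. Each graded piece is the augmented chain complex of the simplicial complex of ways to insert bridges in a separable bridgeless graph. This is a cone, because the bridge that splits off one block at a cut vertex is compatible with all others.

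Given a metric tree $Y$ with leaves $0,\dots,h$, and $t\in[0,1]$, glue the rescaled copies $tY$ and $(1-t)Y$ along their leaves, and attach the leg at leaf $0$. If a leaf edge of $Y$ shrinks to a point, the result becomes separable or loses a cycle. So any tree cycle gives a homotopy of cycles in $X_{h,1}/X'$. Its ends are the given tree cycle and its translate by an element of $A_h$. This element comes from exchanging the two copies of $Y$, so it acts on $H$ by $-1$. Tree cycles span $L_{h,1}$, and (1) follows.

For (2), let $\cG_k(M)$ be the complex of unframed $(h,k)$-graphs with coefficients in $M$. Forgetting the leg gives a surjection $\cG_1(M)\to\cG_0(M)$. Filtering as for \eqref{eq:addleg}, its kernel is quasi-isomorphic to $\cG_0(H\otimes M)$ shifted by $1$. It is split by the transfer $G\mapsto\frac1{2h-2}\sum_v(\mathrm{val}(v)-2)(G,v)$ of \cite[Theorem~1.7]{CGP}. Thus
\[
H_d(\cG_1(M))\cong H_d(\cG_0(M))\oplus H_{d-1}(\cG_0(H\otimes M)).
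\]
By Proposition~\ref{prop:vanishing}, $\cG_0$ has no homology below degree $2h-1$, for any coefficients. So $\cG_0$ and $\cG_1$ have the same homology in degree $2h-1$. Now take $d=2h$.
\end{proof}

\section{Cocycles from parallel edges}\label{sec:cocycles}

We write $V^h=\Hom(F_h,V)$, a set with commuting actions of $A_h$ and $\GL(V)$.

\begin{proposition}\label{prop:cocycles}
Let $h\geq1$ and $m\geq1$.
\begin{enumerate}
\item If $\F$ is algebraically closed of characteristic $0$ or $p$, then every character $\chi$ of $T_\circ$ with $\chi(-1)=(-1)^m$ occurs in $(L_{h,1}\otimes\Gamma^mH\otimes\F[V^h])_{A_h}$.
\item If $\F=\F_2$, then $(L_{h,1}\otimes\Gamma^{h+1}H)_{A_h}\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider natural rules $c$ that assign an element $c(G,\alpha)\in\Sym H^1(G;\F)$ to each connected graph $G$ of genus $h$, with no legs and $2h-1$ ordered edges, and each $\alpha\in H^1(G;V)$. We require that reordering the edges multiplies $c$ by the sign, and that $c$ vanishes on separable graphs. Call $c$ a \emph{cocycle} if $\sum_e\pm c(G/e,\alpha)=0$ whenever $G$ has genus $h$, has $2h$ edges, and has no univalent vertex; the sum is over non-loop edges. After forgetting the leg, a cocycle with values in $\Sym^m$ gives an $A_h$-invariant functional on $L_{h,1}\otimes\Gamma^mH\otimes\F[V^h]$. For $h\geq2$, it can be evaluated on cycles in $I$.

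For an oriented edge $f$, let $x_f\in H^1(G;\F)$ be the dual class. A cocycle in genus $1$ is a function $\phi(a,x)$, with $a\in V$ and values in $\F[x]$, such that $\phi(-a,-x)=\phi(a,x)$. Given such a $\phi$ and a cocycle $c$ in genus $h-1$, define
\[
(\Theta_\phi c)(G,\alpha)=\sum_{(e,f)}\pm\,\phi(\alpha(f),x_f)\;c\big((G/e)\smallsetminus f,\alpha\big).
\]
Here $(e,f)$ runs over ordered pairs of distinct parallel non-loop edges, and the sign is that of moving $e,f$ to the front. In $G/e$ the edge $f$ is a loop, which gives the meaning of $\alpha(f)$. We restrict $\alpha$ to $(G/e)\smallsetminus f$, and pull back the value of $c$ along the map that collapses $e$ and $f$.

We claim that $\Theta_\phi c$ is a cocycle. If $G$ is separable and $(G/e)\smallsetminus f$ is not, then $e\cup f$ meets the rest of $G$ in one vertex, and the terms $(e,f)$ and $(f,e)$ cancel. So $\Theta_\phi c$ vanishes on separable graphs. Now let $G$ have $2h$ edges and no univalent vertex. If $G$ is separable then so are its contractions, so assume that it is not. The cocycle condition is a sum over triples $(e',e,f)$ with $e$ and $f$ parallel in $G/e'$. If these edges form a triangle in $G$, the term cancels against $(e,e',f)$. Otherwise $e$ and $f$ are parallel in $G$, and the sum over $e'$ vanishes by the cocycle condition for $c$ on the bridgeless graph $(G/e)\smallsetminus f$. This proves the claim.

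The proposition is clear for $h=1$. For $h\geq2$, let $z=\sum\pm G_Y$ be the sum over all trivalent planar trees with leaves $0,\dots,h$ in cyclic order. This is a tree cycle, the fundamental class of the normal fan of the associahedron. Let $x_i$ be dual to the $i$th leaf edge, oriented toward $*$, so that $\sum x_i=0$, and write $\alpha=\sum\alpha_ix_i$. Parallel edges $e,f$ in $G_Y$ are two leaf edges at the same inner vertex. Passing to $(G_Y/e)\smallsetminus f$ merges them into one leaf, with class $x_e+x_f$ and coefficient $\alpha_e$. Moreover $\alpha(f)=\alpha_f-\alpha_e$.

For (1), identify $V\smallsetminus0$ with $T_\circ$ and put $\chi(0)=0$. Let $\phi$ be the indicator function of $a\neq0$, and let $c=\Theta_\phi^{h-1}(\chi(a)x^m)$, an eigenvector for $T_\circ$. Evaluate $c$ on $z$ with $\alpha=ax_0$, where $a\neq0$. In a nonzero term $e$ is leaf $0$ at every step, since otherwise $\phi$ vanishes or $\alpha$ becomes zero. So leaf $0$ absorbs its neighbors one at a time until a single leaf $i\neq0$ remains, and the term is $\pm\chi(a)x_i^m$. For $i=1$ the order must be $h,h-1,\dots,2$, and this determines $Y$. The coefficient of $x_1^m$ is therefore $\pm\chi(a)\neq0$.

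For (2), ignore $\alpha$, take $\phi=x$, and let $f_h$ be the value of $\Theta_\phi^{h-1}(x^2)$ on $z$. Substitute $x_i=y_i+y_{i+1}$, with indices modulo $h+1$. Then $f_1=y_0^2+y_1^2$, and
\[
f_h(y_0,\dots,y_h)=\sum_i(y_{i-1}+y_{i+1})\,f_{h-1}(y_0,\dots,\widehat{y_i},\dots,y_h).
\]
In particular, every monomial of $f_h$ omits a variable. The monomial $y_0^2y_1\cdots y_{h-1}$ can come only from the term $i=h$, and $y_0y_1\cdots y_{h-1}$ does not occur in $f_{h-1}$. So its coefficient equals that of $y_0^2y_1\cdots y_{h-2}$ in $f_{h-1}$, which is $1$ by induction.
\end{proof}

\section{Fixed loci of $p$-groups}\label{sec:fixed}

From now on $g\geq2$, $n\geq1$, $X=X_{g,n}$, and coefficients are in $\F_p$. Let $P\leq A_g$ be a nontrivial finite $p$-group. The cells of $X^P$ correspond to framed graphs on which $P$ acts, faithfully and fixing the legs. Subdivide at its midpoint each edge that is reversed by an element of $P$. Thus a bivalent vertex is allowed exactly when its stabilizer exchanges its two half-edges. The dimension of a cell is the number of orbits of edges, and the differential contracts orbits that are forests.

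Let $\beta$ be the least order of an edge stabilizer in such a graph. Call an edge or vertex \emph{thin} if its stabilizer has order $\beta$, and \emph{thick} otherwise. Legs are attached at thick vertices. Let $K$ be a component of the thick subgraph, with stabilizer $P_K$. We say that $K$ is \emph{simple} if it is a tree, carries at most one leg, and $P_K$ is transitive on the thin half-edges attached to it. The graph is \emph{standard} if $P$ is elementary abelian, $\beta=1$, and every thick component is simple.

\begin{proposition}\label{prop:fixed}
The graphs that are not standard form an acyclic subcomplex of $X^P$.
\end{proposition}

\begin{proof}
We first check that an equivariant expansion of a standard graph is standard. The preimage of a thin vertex is thin. The preimage of a thick component $K$ is a tree. Root it at a $P_K$-fixed vertex, the one carrying the leg if there is a leg. Beyond any edge of this tree lie at least two of the original thin half-edges, and an element of $P_K$ taking one to the other fixes that edge. So this tree is thick and simple.

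Next we describe a thick component $K$ in an arbitrary cell. Let $t$ be a thin half-edge attached to $K$, with stabilizer $B$. If $K$ is simple, let $K'$ consist of a $P_K$-fixed vertex, the one carrying the leg if there is a leg. Otherwise, let $K'$ be the smallest connected subgraph containing all cycles of $K$ and all vertices that carry a leg or a thin half-edge outside $Pt$. In either case $K$ is the union of $K'$ and the translates of the path from $t$ to the nearest vertex $x$ of $K'$.

At a vertex outside $K'$, the half-edges pointing away from $K'$ form one orbit under the stabilizer of that vertex, and there are at least two of them. So the edge stabilizers along the path form a chain
\[
B<B_1<\dots<B_l\leq P_x,\qquad l\geq0,
\]
and the graph is recovered from this chain and the graph in which the orbit of the path is contracted. If $K$ is simple, then $P_x=P_K$, and the valence condition at $x$ says exactly that $P_x$ does not occur in the chain. In particular $K'$ was uniquely determined. If $K$ is not simple, then $x$ has at least two other half-edges, by the minimality of $K'$ and because a thin half-edge at $x$ is not fixed by $P_x$. Then every chain is allowed. So the possible chains are those in the open interval $(B,P_K)$ of subgroups in the first case, and those in $(B,P_x]$ in the second.

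Call $K$ \emph{bad} if it is not simple, or if $B$ does not contain the Frattini subgroup $\mathrm{Fr}$ of $P_K$. In both cases the interval is contractible. In the first it has a greatest element, and in the second we have $B'\leq B'\mathrm{Fr}\geq B\,\mathrm{Fr}$ for all $B'\in(B,P_K)$.

Suppose no component is bad. Then each $B$ is normal in $P_K$, and it fixes $K$ and all half-edges attached to $K$. All half-edges at a thin vertex also have the same stabilizer. By connectedness, one subgroup $B$ fixes the whole graph, so $B=1$. The component carrying leg $1$ has $P_K=P$, so $P$ is elementary abelian. Hence the graphs that are not standard are exactly those with a bad component.

Filter these by $\beta$, and then by the number of thin edges. The remaining differential contracts only thick edges, and it preserves the set of bad components. Order the orbits of thin half-edges, and take $t$ in the first orbit attached to a bad component. Filter once more, by the number of orbits of thick edges that do not meet the path from $t$. The result is a sum of augmented chain complexes of contractible intervals, and so is acyclic.
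\end{proof}

Suppose that $P$ has order $q=p^r$ and has a standard graph. Collapse each thick component to a point, so that $P$ acts freely on half-edges. The quotient graph has some genus $h$, and it has $k=n+m$ univalent vertices with nontrivial stabilizers $U_1,\dots,U_k$. The first $n$ of these carry the legs. We call $\tau=(q,h;s_1,\dots,s_k)$, where $s_i=\dim U_i$, the \emph{type} of $P$; the last $m$ entries are unordered. It satisfies
\begin{equation}\label{eq:type}
s_1=\dots=s_n=r,\qquad 1\leq s_i\leq r,\qquad g-1=q(h+k-1)-\sum_{i=1}^kp^{r-s_i}.
\end{equation}
We call any solution of \eqref{eq:type} with $h\geq0$ a type. Since $F_g\rtimes P\cong F_h*U_1*\dots*U_k$, the type depends only on $P$. It can be read off in the same way from any framed graph with an action of $P$ that is free on half-edges.

Let $E_\tau$ be the wedge of the spaces $E(P)$ over the conjugacy classes of type $\tau$. Let $S$ be the group of permutations of $n+1,\dots,k$ that preserve the $s_i$, and put
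\[
\cM_b=H_b\big(S\times A_h;\ C_{h,k}\otimes\F_p[V^h]\otimes N_{s_2}\otimes\dots\otimes N_{s_k}\big).
\]
Here $S$ permutes the factors with the signs obtained by giving $N_s$ degree $s$. The $\cM_b$ are finite-dimensional $\GL(V)$-modules.

\begin{proposition}\label{prop:spectral}
There is a spectral sequence, with $j\geq1$ and differentials of bidegree $(-i,i-1)$,
\[
E^2_{b,j}=\big(\St\otimes D(R_j)\otimes\cM_b\big)_{\GL(V)}\ \Longrightarrow\ \tH_{b+j+r+\sum s_i}(E_\tau).
\]
Consequently, with $\epsilon$ as in \eqref{eq:epsilon}, the reduced homology of $E_\tau$ vanishes in degrees less than
\[
d(\tau)=2h+\sum_{i=1}^k(s_i+1)+r-1+\epsilon.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fixed} we may collapse the graphs that are not standard. Consider the groupoid of standard metric graphs of type $\tau$, together with their groups $P$, with isomorphisms taken modulo $P$. It is presented by the actions of the groups $W$ on the standard loci.

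For a second presentation, choose an isomorphism $P\cong V$, number the last $m$ univalent vertices of the quotient graph, and frame that graph. Regarding its $k$ pendant edges as legs, we obtain the following data:
\begin{itemize}
\item a framed metric $(h,k)$-graph, and the class in $V^h$ of a $V$-cover of it;
\item for each $i$, the length of the $i$th pendant edge, a subspace $U_i\subseteq V$ of dimension $s_i$, and a possibly empty chain of proper nonzero subspaces of $U_i$, each with a positive length.
\end{itemize}
By the description of simple components, any such data come from a standard graph, which is connected because $U_1=V$. This graph is unique up to an isomorphism that is unique modulo $V$. So the action of $\GL(V)\times S\times A_h$ on these data presents the same groupoid. Either presentation computes equivariant homology with local coefficients. Indeed, on the complex of graphs with both sets of choices, each of the two groups acts freely away from the base point, with the other presentation as quotient.

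The data in the second item have locally finite homology $N_{s_i}$, in their top degree $s_i$, and $N_{s_1}=\St$. When $(h,k)=(0,2)$ the two pendant edges coincide, which agrees with our convention for $C_{0,2}$. Now take the Serre spectral sequence with fiber $\Phi(V)$, and use \eqref{eq:Phi} and the projectivity of $\St$.

By Proposition~\ref{prop:vanishing}, $\cM_b=0$ for $b<\nu(h,k)$. This gives the bound if $h\geq1$ or $p=2$. If $h=0$, the scalars act trivially on $\St\otimes\cM_b$. So, for odd $p$, a summand $\Lambda^a\otimes\Gamma^{a'}$ of $R_j$ contributes only if $a\leq r$ and $p-1$ divides $a+a'$. This forces $j\geq2p-2-\min\{r,p-1\}=\epsilon+2$, and the bound follows.
\end{proof}

\section{Applications to the connectivity of $\Delta_{g,n}$}\label{sec:applications}

Call a type \emph{reduced} if no value occurs $p$ times among $s_{n+1},\dots,s_k$. By \eqref{eq:type}, there is at most one reduced type for each $q$. Its $h$ and $m$ are those of the introduction, the value $r-i$ occurs $a_i$ times among its last $m$ entries, and
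\[
c_q+2=d(\tau)+\delta.
\]
In a type that is not reduced, we can replace $p$ entries equal to $s$ by one entry $s-1$, omitted if $s=1$, and increase $h$ by $p-1$. This preserves \eqref{eq:type} and lowers $d-\epsilon$ by at least $2$, hence lowers $d$ by at least $1$. Repeating, we reach a reduced type with $h\geq p-1$, and so with $\delta\leq1$. Therefore
\begin{equation}\label{eq:reduce}
\text{if $\tau$ is not reduced, then $q$ is admissible and }c_q+2\leq d(\tau).
\end{equation}

\begin{proposition}\label{prop:first}
Let $\tau$ be the reduced type of an admissible $q$. Then $\tH_i(E_\tau)=0$ for $i<c_q+2$. If $(p,k)\neq(2,1)$, then $\tH_{c_q+2}(E_\tau)\neq0$.
\end{proposition}

\begin{proof}
Write $\nu=\nu(h,k)$, and extend scalars to $\overline\F_p$. Call a character \emph{odd} if $\chi(-1)=-1$; for $p=2$ this is no condition.

\emph{Case 1: $n\geq2$, or $r\geq2$ and $m\geq1$.} Here $\delta=0$, and it suffices to show that the corner term of the spectral sequence is nonzero. Given a torus $T$, choose bases of eigenvectors in the $N_s$. Suppose $v_i\in N_{s_i}$, for $2\leq i\leq k$, are basis vectors such that the stabilizer of the tuple $(v_i)$ in $S$ fixes the index $2$. This holds if $n\geq2$, if $S$ is trivial, or if $v_2$ differs from all other $v_i$. The $S$-orbit of the tuple spans a summand of $\bigotimes N_{s_i}$. By Lemma~\ref{lem:legs}(1), $\cM_\nu$ therefore contains all characters of $T$ that occur in
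\[
(L_{h,2}\otimes\F_p[V^h])_{A_h}\otimes v_2\otimes\dots\otimes v_k.
\]

If $h\geq1$, take $T=T_\circ$. A suitable tuple exists, because $\dim N_s\geq2$ when $r\geq2$. By Lemma~\ref{lem:legs}(2) and Proposition~\ref{prop:cocycles}(1), $\cM_\nu$ contains every odd character. So $(V\otimes\cM_\nu)^T\neq0$, and $E^2_{\nu,1}\neq0$ by Lemma~\ref{lem:torus}.

If $h=0$, let $R=\Lambda^a\otimes\Gamma^{p-1-a}$ with $a=\min\{r,p-1\}$. This is a summand of $R_{\epsilon+2}$ on which scalars act trivially. By Lemma~\ref{lem:torus}, it suffices to choose $T$ and $(v_i)$ so that $R(V)\otimes v_2\otimes\dots\otimes v_k$ has a nonzero $T$-invariant vector. For $r=1$ there is nothing to check. For $q=4$, take $T=T_\circ$, of order $3$. Then $S$ is trivial, and each of $R(V)=V$, $N_1$, and $N_2$ contains both nontrivial characters, so a choice exists.

In the remaining cases take $T$ as in Lemma~\ref{lem:characters}. For $r=2$ this is permitted in Lemma~\ref{lem:torus}, since $a=2$. Some character $\chi$ of $T$ in $R(V)$ is nontrivial. For $r=2$ one such is $t_1t_2^{p-2}$; for $r\geq3$, the module $R(V)$ is nontrivial and the conjugates of $T_\circ$ generate $\GL(V)$. Choose $v_2$ with character $\chi^{-1}$, and all other $v_i$ invariant.

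\emph{Case 2: $n=1$, and $r=1$ or $m=0$.} Then $h\geq1$ and $m<p$, and Lemma~\ref{lem:legs}(3) gives
\[
\cM_{b+m}=H_b\big(A_h;\ C_{h,1}\otimes\Gamma^mH\otimes\F_p[V^h]\big).
\]
If $m$ is odd, then $E^2_{\nu,1}\neq0$ by Proposition~\ref{prop:cocycles}(1) and Lemma~\ref{lem:torus}. It remains to treat even $m$ and odd $p$. By Lemma~\ref{lem:parity}(1), the scalar $-1\in\GL(V)$ acts trivially on $\cM_\nu$. Hence $E^2_{\nu,1}=0$.

If $h\geq2$, apply Lemma~\ref{lem:parity}(2), the surjection $H\otimes\Gamma^mH\to\Gamma^{m+1}H$ in characteristic zero, and Proposition~\ref{prop:cocycles}(1). They show that every odd character of $T_\circ$ occurs in the analogue of $\cM_{\nu+1}$ in characteristic zero. The integral version of this homology is finitely generated and $|T_\circ|$ is prime to $p$, so the same holds for $\cM_{\nu+1}$ by universal coefficients. Thus $E^2_{\nu+1,1}\neq0$. No differential enters or leaves this term, so the first homology is in degree $d(\tau)+1$.

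If $h=1$, then $\cM_\nu=\F_p[V/{\pm1}]$ and all other $\cM_b$ vanish. This module contains every character of $T_\circ/{\pm1}$. So the first nonzero term has the least $j\geq1$ for which $-1$ fixes a nonzero vector in $R_j(V)$. That is $j=2$ if $r\geq2$ and $j=3$ if $r=1$, in agreement with the definition of $\delta$.
\end{proof}

Next, we rule out cancellation by larger groups.

\begin{lemma}\label{lem:maximal}
Let $P$ have the reduced type $\tau$ of an admissible $q$, with $(p,k)\neq(2,1)$. If a $p$-group that properly contains $P$ has a standard graph, then $pq$ is admissible and $c_{pq}\leq c_q$.
\end{lemma}

\begin{proof}
Collapse the thick components of that graph, and restrict the action to a subgroup $P'$ containing $P$ with index $p$. This gives a type $\tau'$, whose invariants we mark with primes. Among the last $m'$ stabilizers, suppose that $b$ lie in $P$ and $a$ do not, and that $a_2$ of the latter have dimension at least $2$. Each of the former gives $p$ equal entries of $\tau$, and each of the latter gives one entry that is smaller by $1$, or none. Counting vertices and edges in the two quotient graphs,
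\[
h=ph'+(p-1)(n-1+a),\qquad m=pb+a_2.
\]
Substituting in the definition of $d$ gives
\begin{multline*}
d(\tau)-d(\tau')\geq(2p-3)(n-1)+2(p-1)(h'+b)\\+(2p-4)a+a_2-2+\epsilon-\epsilon'.
\end{multline*}
If $h'\geq1$, the right side is at least $2p-4$. Let $h'=0$. If $h=0$, then $b\geq1$ and $\epsilon\geq\epsilon'$, so the right side is non-negative. If $h>0$, then $n\geq2$ or $a\geq1$. For odd $p$ we have $\epsilon'\leq2p-6$, and the right side is again non-negative. For $p=2$ it equals $n+m-2=k-2\geq0$.

If $\tau'$ is not reduced, we conclude by \eqref{eq:reduce}. If it is reduced, then $pq$ is admissible and $\delta'\leq1$, since $r'\geq2$. Moreover $\delta'=0$ unless $p$ is odd and $h'\geq1$. So $d(\tau')+\delta'\leq d(\tau)$ in every case.
\end{proof}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\Delta_{g,n}$ is simply connected \cite[Theorem~1.4]{ACP} and has finitely generated homology. By the Hurewicz theorem and \eqref{eq:shift}, its connectivity is $d-2$, where $d$ is the least degree in which $\tH_d(X/A_g;\F_p)\neq0$ for some $p$. By Proposition~\ref{prop:vanishing}, the reduced homology of $E(1)$ vanishes below degree $2g+n-2$, and in that degree it is $(L_{g,n})_{A_g}$.

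Suppose $n\geq g+2$. There are no types, since \eqref{eq:type} implies $g\geq(n-1)(q-1)$. So $E(P)$ is acyclic for $P\neq1$. By Lemma~\ref{lem:legs}(2) and Proposition~\ref{prop:cocycles}(2), $(L_{g,g+2})_{A_g}$ is nonzero over $\F_2$. The proof of Lemma~\ref{lem:legs}(1) shows that $L_{g,n}$ surjects equivariantly onto $L_{g,g+2}$. Hence $d=2g+n-2$, by Proposition~\ref{prop:isotropy}.

Suppose $n\leq g+1$. Then $2$ is admissible; let $c$ be the minimum of the $c_q$. We have $c_2\leq g+n\leq2g+n-4$ for $g\geq4$. The inequality $c_2\leq2g+n-4$ also holds for $(g,n)=(2,3)$, $(3,2)$, $(3,3)$, and $(3,4)$, where $c_2=3,4,5,5$. Assume for now that $(g,n)\neq(2,2)$. By Propositions~\ref{prop:fixed}, \ref{prop:spectral}, and~\ref{prop:first}, together with \eqref{eq:reduce}, no $E(P)$ has reduced homology below degree $c+2$. Thus $d\geq c+2$.

If some power of $p$ attains the minimum, let $q$ be the largest one. Proposition~\ref{prop:first} provides a group $P$ of order $q$ with $\tH_{c+2}(E(P))\neq0$. By Lemma~\ref{lem:maximal} and Proposition~\ref{prop:fixed}, $E(P')$ is acyclic for all larger $p$-groups $P'$. So $\tH_{c+2}(X/A_g;\F_p)\neq0$ by Proposition~\ref{prop:isotropy}, and $d=c+2$. If no power of $p$ attains the minimum and $c<2g+n-4$, the same lower bounds give $\tH_{c+2}(X/A_g;\F_p)=0$. This proves the statement about the first homotopy group.

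Finally, let $(g,n)=(2,2)$, where $c=3$. The curves with bridges, cut vertices, loops, multiple edges, repeated markings, or positive weights form a contractible subcomplex \cite[Theorem~6.1]{ACP}. The only other graph is a theta graph with marked points in the interiors of two different edges. Its one nontrivial automorphism acts on the five edges by a double transposition, and hence on the boundary of the $4$-simplex by a rotation. So $\Delta_{2,2}\simeq S^4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
We use $c_q=d(\tau)-2$. If $r=1$ and $h\geq1$, then $c_q=2(h+k-1)\geq2n$, with equality exactly when $h=1$ and $k=n$, that is, when $g+n-1=np$. If $r=1$ and $h=0$, then $c_q=2k+2p-7$ and $(p-1)(k-1)=g\geq2n-1$. So $k\geq2n$ for $p=2$, and $k\geq n+1$ for $p=3$, and $c_q>2n$ for every $p$. If $r\geq2$, then $c_q\geq3n-2\geq2n$. Equality requires $n=k=2$, $q=4$, and $h=0$. Then $g=3$, and $(g+n-1)/n=2$ is prime.
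\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $c$ be the minimum. We have $c\leq c_2\leq g+1\leq2g-3$, so $E(1)$ has no reduced homology below degree $c+2$. The lower bound follows as for Theorem~\ref{thm:main}, once we account for the reduced types with $r=1$ and $h=0$. If $m=1$, then $g=p-1$ and $d(\tau)=2g+1>c+2$. If $2\leq m<p$, then $E_\tau$ is acyclic. Indeed, $(C_{0,m+1}\otimes\sgn)_{\fS_m}$ can have homology only in the top degree, and it is zero in that degree, because every trivalent tree has two of its last $m$ legs at a common vertex.

Suppose $g$ is not a power of $2$, and let $q$ be the largest prime power attaining the minimum. If $p=2$ and $k=1$, then $g=qh$ with $h\geq3$. In that case $2q$ is admissible, and
\[
c_{2q}=2\lceil h/2\rceil+2r\leq2h+2r-2=c_q,
\]
contrary to the choice of $q$. So Proposition~\ref{prop:first} and Lemma~\ref{lem:maximal} apply, and Proposition~\ref{prop:isotropy} gives $\tH_{c+1}(\Delta_{g,1};\F_p)\neq0$.
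\end{proof}

\begin{thebibliography}{CGP16}

\bibitem[AB18]{AB} G.~Arone and L.~Brantner, \emph{The action of Young subgroups on the partition complex}, arXiv:1801.01491.

\bibitem[ACP19]{ACP} D.~Allcock, D.~Corey, and S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, arXiv:1908.08171.

\bibitem[ADL13]{ADL} G.~Arone, W.~Dwyer, and K.~Lesh, \emph{Bredon homology of partition complexes}, arXiv:1306.0056.

\bibitem[Bre72]{Bredon} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Br\"u26]{Bruck} B.~Br\"uck, \emph{Bond thickenings of the simplicial boundary of Outer space}, arXiv:2608.04456.

\bibitem[Car85]{Carter} R.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[CGP16]{CGP0} M.~Chan, S.~Galatius, and S.~Payne, \emph{The tropicalization of the moduli space of curves II: Topology and applications}, arXiv:1604.03176.

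\bibitem[CGP19]{CGP} M.~Chan, S.~Galatius, and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.

\bibitem[CGV03]{CGV} J.~Conant, F.~Gerlits, and K.~Vogtmann, \emph{Cut vertices in commutative graphs}, arXiv:math/0307364.

\bibitem[Cha15]{Chan} M.~Chan, \emph{Topology of the tropical moduli spaces $M_{2,n}$}, arXiv:1507.03878.

\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[Gon01]{Gon} A.~Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. \textbf{110} (2001), 397--487.

\bibitem[Lus74]{Lusztig} G.~Lusztig, \emph{The discrete series of $\GL_n$ over a finite field}, Ann. of Math. Studies 81, Princeton University Press, 1974.

\bibitem[LV14]{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

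\bibitem[SW11]{SW} P.~\v Severa and T.~Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. \textbf{160} (2011), 175--206.

\bibitem[Wil15]{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015), 671--760.

\end{thebibliography}

\end{document}
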